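# Quantized Hall conductivity of Bloch electrons from the dispersion at a single gap minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional Bloch electrons with a smooth periodic potential and rational magnetic flux $p/q$ per unit cell. The Dirac fermion argument is known to give the change of the Hall conductivity at a gap closing, but not its value. We show that for a generic potential the value itself is fixed by the dispersion near a single gap minimum. An arbitrarily short piece of any one band determines the potential up to finitely many translations, and hence the Hall conductivity of every gap. This holds for every lattice and every nonzero rational flux. In contrast, for $p\ge2$ no finite order of the expansion at the gap minima determines the Hall conductivity. We also find that the $q$-fold degeneracy of the dispersion is generically exact.

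## I. Introduction

When the Fermi level of Bloch electrons in a magnetic field lies in a gap, the Hall conductivity is $e^2/h$ times a Chern number [1,2]. This integer is defined by the wavefunctions over the whole magnetic Brillouin zone. Low-energy field theory instead looks at the gap minima, and assigns $\pm e^2/2h$ to the Dirac fermion at each of them.

Oshikawa [3] compared the two descriptions. He gave a lattice model in which the sum over Dirac fermions is wrong. Building on Simon [4], he proved that the sum does give the *change* of the Hall conductivity at a gap closing. He also showed that the dispersion is $q$-fold degenerate, and concluded that Dirac fermions read off from the dispersion cannot give the total value.

The rule for the change has since been extended to degenerate touchings [5] and shown to apply to generic families of matrices [6]. The conductivity at the transition has also been computed, in terms of the cones and the two neighboring plateau values [7]. These works do not obtain the plateau values from local data.

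It is therefore natural to ask whether the dispersion near a gap minimum contains the total Hall conductivity at all. We find that it does. For a generic potential, the Taylor series of one band at one gap minimum determines the Hall conductivity of every gap (Theorem 4). Neither wavefunctions nor signs of Dirac masses are needed. We also show that the series cannot be truncated at any fixed order (Theorem 1).

The closest earlier results are the inverse spectral theorems of Guillemin [8], Gordon, Guerini, Kappeler and Webb [9], and Eskin and Ralston [10]. In particular, Ref. [9] recovers the potential from all the bands at all momenta. To our knowledge, these uniqueness theorems require one flux quantum per cell, in which case a Landau level does not split. We treat all $p/q$, and use only a piece of one band. At zero field, the inverse problem was studied in Ref. [11], and the bands are known to be analytic continuations of one another [12]. That property fails for Landau levels, and we have to prove it for generic potentials.

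We consider non-interacting electrons at zero temperature, and set $\hbar=m=eB=1$. Potentials are real, smooth and periodic with respect to a fixed lattice. A property is called *generic* if it holds on a countable intersection of open dense subsets of this space, with the $C^\infty$ topology.

Section II reviews the reduced Hamiltonian, and Section III gives estimates for high Landau levels. Section IV constructs counterexamples to all finite-order arguments. In Section V we recover the potential from the full dispersion. In Section VI we show that generically one band determines all the others. The main result is proved in Section VII and discussed in Section VIII.

## II. Bloch electrons in a magnetic field

The Hamiltonian is
$$H=\tfrac12(-i\nabla+A)^2+U(x),\qquad \nabla\times A=1 .$$
The period lattice is $\Lambda=\mathbb Za_1+\mathbb Za_2$, with $a_1\times a_2=2\pi p/q$ and $p,q$ positive and coprime. The reciprocal lattice $\Lambda^*$ has a basis with $g_i\cdot a_j=2\pi\delta_{ij}$, so that $g_1\times g_2=2\pi q/p$. We write $U=\sum_GU_Ge^{iG\cdot x}$. The *class* of $G\in\Lambda^*$ is its residue in $\Lambda^*/p\Lambda^*=(\mathbb Z/p)^2$.

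The reduced Hamiltonian is $\frac12(-i\nabla+k+A)^2+U$ on the magnetic unit cell. We label it $H(\kappa)$, where $\kappa$ is the momentum $k$ rotated by a right angle. Its eigenvalues $E_1(\kappa)\le E_2(\kappa)\le\cdots$ are the bands.

With the proper sense of rotation, the magnetic translation by $\kappa$ maps $H(\kappa)$ to the operator with zero momentum and potential $U(x+\kappa)$. Now split $x=\eta+X$ into cyclotron and guiding-center coordinates. For real $\kappa$, the operator $H(\kappa)$ becomes
$$h(\kappa)=N+\tfrac12+\sum_GU_G\,e^{iG\cdot\kappa}\,D_G\otimes T_G\quad\text{on }\ell^2(\mathbb N)\otimes\mathbb C^p. \tag{1}$$
Here $N$ is the Landau index, $D_G=e^{iG\cdot\eta}$, and $T_G=e^{iG\cdot X}$. The unitary $p\times p$ matrices $T_G$ satisfy
$$T_G^\dagger=T_{-G},\qquad T_GT_{G'}=e^{\pm iG\times G'/2}\,T_{G+G'}, \tag{2}$$
with a fixed sign. We use the following standard consequences.

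- For $K\in p\Lambda^*$, the matrix $T_K$ is a phase $\tau_K$.
- One $T_G$ from each class gives a basis of the $p\times p$ matrices.
- If $G$ is in the class of $g_1$, the eigenvalues of $T_G$ form a regular $p$-gon.
- For $b\in\Lambda/p$ there is a unitary $S_b$ with $S_bT_GS_b^{-1}=e^{iG\cdot b}T_G$ for all $G$.

By the last property, the bands are periodic under $\Lambda/p$. The magnetic Brillouin zone contains $q$ cells of this lattice, which is the $q$-fold degeneracy of Ref. [3]. Thus $U(x)$ and $U(x+b)$ have the same dispersion for $b\in\Lambda/p$. They also have the same Hall conductivities, since a magnetic translation relates the two Hamiltonians.

## III. High Landau levels

Let $r=r_n=\sqrt{2n+1}$ be the cyclotron radius, and put
$$d_n(G)=\langle n|D_G|n\rangle=e^{-|G|^2/4}L_n(|G|^2/2).$$
We need two classical asymptotic formulas (Ref. [13], Theorems 8.22.1 and 8.22.8). For fixed $G\neq0$,
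$$d_n(G)=\Big(\frac{2}{\pi|G|r}\Big)^{1/2}\big[\cos(|G|r-\pi/4)+o(1)\big]. \tag{3}$$
For $|G|=2r\sin\psi$, uniformly for $\psi$ in compact subsets of $(0,\pi/2)$,
$$d_n(G)=\frac{\cos(\Theta-\pi/4)+o(1)}{r\,(\pi\sin\psi\cos\psi)^{1/2}},\qquad \Theta=r^2(\psi+\sin\psi\cos\psi). \tag{4}$$
Regarding $\Theta$ as a function of $n$ and $|G|^2/2$, we have
$$\frac{\partial\Theta}{\partial n}=2\psi,\qquad \frac{\partial\Theta}{\partial(|G|^2/2)}=\tfrac12\cot\psi. \tag{5}$$

> **Lemma 1.** Let $n$ be large, $0<|G|\le1.9r$, and $|m-n|,|m'-n|\le|G|r/200$. Then $|\langle m|D_G|m'\rangle|\le C(|G|r)^{-1/2}$.

*Proof.* The Laguerre formula for the matrix element gives its modulus as $|u(s)|/\sqrt s$ at $s=|G|$. The real function $u$ satisfies $\int_0^\infty u^2ds=1$ and
$$u''+Qu=0,\qquad Q=m+m'+1-\frac{s^2}4+\frac{1/4-(m-m')^2}{s^2}$$
(Ref. [13], Eq. (5.1.2)). On the interval $[|G|,1.95r]$, the function $Q$ is comparable to $r^2$ and has total variation $O(r^2)$. The quantity $\mathcal E=Qu^2+u'^2$ obeys $|\mathcal E'|\le|Q'|\mathcal E/Q$, so it varies there by a bounded factor.

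Integration by parts gives
$$\int\mathcal E=2\int Qu^2+[uu']\le Cr^2+Cr^{-1}\max\mathcal E.$$
The interval has length at least $0.05r$. Hence $\mathcal E\le Cr$ and $u^2\le C/r$. ∎

The next lemma allows complex coefficients, which we shall need at complex momenta.

> **Lemma 2.** Let $V=\sum_{G\ne0}v_GD_G\otimes T_G$ and $W=\sum_{G\neq0} v_Gd_n(G)T_G$. Suppose that $n$ is large and that
> $$\gamma=\log r\sum_{|G|\le1.9r}\frac{|v_G|}{(|G|r)^{1/2}}+\sum_{|G|>1.9r}|v_G|$$
> is small. Then $N+V$ has exactly $p$ eigenvalues in the disc $|E-n|\le\frac12$, and they are $n+O(\gamma)$. If $W$ is within $\epsilon$ of a normal matrix, the numbers $E-n$ match the eigenvalues of that matrix up to $O(\epsilon+\gamma^2)$.

*Proof.* Put $\Omega=(1+|N-n|)^{-1/2}$, and let $|G|\le1.9r$. By Lemma 1, the block of $\Omega D_G\Omega$ with both indices within $|G|r/200$ of $n$ has Hilbert–Schmidt norm at most $C(|G|r)^{-1/2}\log r$. Each remaining block contains a factor $\Omega\le C(|G|r)^{-1/2}$, and $\|D_G\|=1$. Therefore $\|\Omega V\Omega\|\le C\gamma$.

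For $E$ in the disc, the resolvent of $N$ restricted to the other levels is $\Omega B\Omega$ with $\|B\|\le4$. We can thus eliminate these levels by a Neumann series. The eigenvalues in the disc are the zeros of $\det(E-n-F(E))$, where $F$ is holomorphic and $F=W+O(\gamma^2)$. Deform $F$ linearly to zero, or to the normal matrix. The argument principle then gives the two assertions. ∎

For smooth $U$ and real $\kappa$, we have $\gamma=O(r^{-1/2}\log r)$. By continuity in the coupling constant, the $p$ eigenvalues are the bands $E_{pn+1},\dots,E_{pn+p}$. We call them *cluster* $n$. Equation (3) and dominated convergence show that they equal
$$n+\tfrac12+U_0+\Big(\frac2{\pi r_n}\Big)^{1/2}\big[\text{eigenvalues of }w(\kappa,r_n)+o(1)\big], \tag{6}$$
where
$$w(\kappa,r)=\sum_{G\ne0}U_G|G|^{-1/2}\cos(|G|r-\pi/4)\,e^{iG\cdot\kappa}\,T_G. \tag{7}$$
The cosines are the Weiss oscillations [14]. Related cluster asymptotics for decaying potentials are given in Ref. [15].

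## IV. Failure of every finite-order argument

A Dirac fermion describes a gap minimum to the lowest order. One might hope to repair the argument by keeping finitely many further terms of the dispersion. This is impossible whenever the Landau levels split.

> **Theorem 1.** Let $p\ge2$, $M\ge2$ and $m\in\mathbb Z$. There are trigonometric polynomials $U$ and $U'$ with the following properties. The lowest gap is open for both, and $E_2-E_1$ is minimal at the same $q$ momenta. At these momenta, $E_1$ and $E_2$ have the same Taylor polynomials of order $M$ for the two potentials. The Hall conductivities of the gap differ by $mq\,e^2/h$.

*Proof.* We use weak potentials, as in Refs. [1,16]. Call a Hermitian matrix function *equivariant* if $W(\kappa+b)=S_bW(\kappa)S_b^{-1}$ for $b\in\Lambda/p$. By Section II, these are exactly the Hermitian series $\sum c_Ge^{iG\cdot\kappa}T_G$. If the series is finite, it is the lowest-Landau-level block of the potential $U_G=c_Ge^{|G|^2/4}$. Suppose also that its eigenvalues are simple. For the potential $\varepsilon U$, the functions $(E_j-\frac12)/\varepsilon$ with $j\le p$ are then smooth in $(\varepsilon,\kappa)$, and at $\varepsilon=0$ they are the eigenvalues of $W$.

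There is a smooth equivariant family of orthogonal rank-one projections $P_1,\dots,P_p$. Indeed, such a family is a section of a bundle over a two-torus whose fiber, the flag manifold, is connected and simply connected. Make the family constant on a small disc avoiding a point $\kappa_0$. Inside the disc and its translates, insert a map of degree $\pm m$ into the sphere of lines in the range of $P_1+P_2$. This gives a second family $P'_j$. For the proper sign, the Chern numbers of $P_1'$ and $P_1$ over the magnetic Brillouin zone differ by $mq$.

Choose smooth $\Lambda/p$-periodic functions $\lambda_1<\dots<\lambda_p$ with disjoint ranges. We require $\lambda_2-\lambda_1$ to have a unique, nondegenerate minimum in each cell, at $\kappa_0$. The functions $\sum\lambda_jP_j$ and $\sum\lambda_jP'_j$ agree near $\kappa_0$.

Equivariant trigonometric polynomials are dense among smooth equivariant functions. Hence some finite-dimensional space $\mathcal V$ of them realizes every Hermitian Taylor polynomial of order $M$ at $\kappa_0$. We can therefore approximate our two functions in $C^M$ by trigonometric polynomials $W,W'$, without changing their Taylor polynomials at $\kappa_0$.

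For small $\varepsilon$, the potential associated with $\varepsilon W$ has its gap minimum at a point $\kappa_\varepsilon\to\kappa_0$. Consider the potential associated with $\varepsilon(W'+Y)$, where $Y\in\mathcal V$. We require its two lowest rescaled bands to have the same Taylor polynomials at $\kappa_\varepsilon$ as those of the first potential. This holds at $\varepsilon=0$, $Y=0$. The derivative with respect to $Y$ is onto, because it consists of the Taylor polynomials of $\operatorname{Tr}P_1Y$ and $\operatorname{Tr}P_2Y$. The implicit function theorem gives a solution $Y=O(\varepsilon)$.

By closeness in $C^2$, the point $\kappa_\varepsilon$ is also the unique gap minimum per cell of the second potential. Both gaps are open, and the lowest-band projections are close to $|0\rangle\langle0|\otimes P_1$ and $|0\rangle\langle0|\otimes P_1'$. Their Chern numbers differ by $mq$. ∎

## V. Recovery of the potential from the dispersion relation

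The case $p=2$ needs one more definition. Let $\tilde U$ be obtained from $U$ by reversing the signs of the coefficients in the class $(1,1)$. We write $\langle\cdot\rangle$ for the average over a unit cell.

> **Theorem 2.** Suppose that $U_G\ne0$ for all $G\neq0$, and let $U'$ be any potential.
>
> (a) Suppose that for some integer $m$, cluster $n$ of $U$ equals cluster $n+m$ of $U'$ for all large $n$ and all real $\kappa$. Then $U'(x)+m=U(x+b)$ with $b\in\Lambda/p$, or else $p=2$ and $U'(x)+m=\tilde U(x+b)$.
>
> (b) Suppose that $U$ and $U'$ have the same bands. If $p=2$, assume also that $\langle U^3\rangle\ne\langle\tilde U^3\rangle$. Then $U'(x)=U(x+b)$ with $b\in\Lambda/p$.

*Proof.* Equation (6) gives $U_0'+m=U_0$. It also gives
$$\operatorname{Tr}w(\kappa,r_n)^j-\operatorname{Tr}w'(\kappa,r_{n+m})^j\to0$$
for every $j$. Since $r_{n+1}-r_n\to0$, the almost periodic function $\operatorname{Tr}w^j-\operatorname{Tr}w'^j$ of $r$ tends to zero at infinity. It therefore vanishes identically. We shall compare the coefficients of $e^{iK\cdot\kappa}e^{i\omega r}$.

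First we find frequencies to which only one set of Fourier modes contributes. Let $\mathbb F$ be the field generated over $\mathbb Q$ by the numbers $g_i\cdot g_j$. Call nonzero vectors $G_1,\dots,G_j\in\Lambda^*$ *admissible* if the following two conditions hold.

- The numbers $|G_i|^2$ are distinct modulo squares in $\mathbb F$.
- The conditions $X_i\in\Lambda^*$, $|X_i|=|G_i|$ and $\sum X_i=\sum G_i$ force $X_i=G_i$.

Square roots of numbers that are distinct modulo squares are linearly independent over $\mathbb F$. Thus a relation $\sum_{i\le j}\pm|X_i|=\sum_{i\le j}|G_i|$ forces all signs to be positive and, after reordering, $|X_i|=|G_i|$. For an admissible set, only its permutations contribute to $\operatorname{Tr}w^j$ at $K=\sum G_i$ and $\omega=\sum|G_i|$.

A single nonzero vector is admissible. We claim that any finite collection of admissible sets can be extended by one common vector $G$ of any prescribed class.

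For the second condition, note that $\Delta=\sum_i(G_i-X_i)$ takes finitely many values. It suffices that $|G+\Delta|\neq|G|$ for each nonzero value, which excludes finitely many lines.

For the first condition, take $G=G^0+tv$ with $t\in\mathbb Z$. Here $G^0\ne0$ has the prescribed class, and $v\in p\Lambda^*$ is parallel neither to $G^0$ nor to those lines. Then $|G|^2=|v|^2(t-z_1)(t-z_2)$ with $z_1\ne z_2$. Cassels' theorem [17] states that a finitely generated field of characteristic zero embeds in some $\ell$-adic field $\mathbb Q_\ell$, with any given finite set of nonzero elements mapped to units. Apply it to $\mathbb F(z_1)$ and the elements $|v|^2$, $z_1$, $z_1-z_2$ and $|G_i|^2$. For $t\equiv z_1+\ell\pmod{\ell^2}$, the number $|G|^2$ has valuation one, so no ratio $|G|^2/|G_i|^2$ is a square. All but finitely many such $t$ avoid the lines. This proves the claim.

Now put $\chi(G)=U'_G/U_G$. For an admissible pair with $G_1+G_2\in p\Lambda^*$, we have $\operatorname{Tr}T_{G_1}T_{G_2}\ne0$. The identity for $j=2$ then gives $\chi(G_1)\chi(G_2)=1$. Two vectors of the same class have a common partner $G_2$. Hence $\chi$ depends only on the class, and $\chi(-c)=\chi(c)^{-1}$ for every class $c$.

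Next take an admissible triple with sum in $p\Lambda^*$. By Eq. (2), the sum of the traces over its orderings is a nonzero multiple of $1+e^{iG_1\times G_2}$. Since $q$ is coprime to $p$, this factor vanishes only if $p$ is even and $\det(c_1,c_2)\equiv p/2\pmod p$, where $c_i$ is the class of $G_i$. The identity for $j=3$ gives
$$\chi(c_1+c_2)=\chi(c_1)\chi(c_2)\quad\text{unless }\det(c_1,c_2)\equiv p/2\pmod p. \tag{8}$$

In particular, $\chi$ is multiplicative on each cyclic subgroup. After translating $U'$ by a vector of $\Lambda/p$, we may assume $\chi(1,0)=\chi(0,1)=1$. Then $\chi(\alpha,\beta)=1$ unless $\alpha\beta\equiv p/2$.

Let $p\ge4$ be even and $\alpha\beta\equiv p/2$. If $\beta\not\equiv p/2$, apply Eq. (8) to $(\alpha-1,\beta)+(1,0)$ to get $\chi(\alpha,\beta)=1$. The case $\alpha\not\equiv p/2$ is symmetric. If $\alpha\equiv\beta\equiv p/2$, the class is a multiple of $(1,1)$, and $\chi(1,1)=1$. Thus $\chi\equiv1$ for $p\ne2$. For $p=2$, only the sign $\chi(1,1)=\pm1$ remains. This proves (a).

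For (b), we have $m=0$, and we must distinguish $U$ from $\tilde U$ when $p=2$. Average $\operatorname{Tr}e^{-th(\kappa)}$ over $\kappa$ and expand in powers of $U$. The terms of order at most two depend only on $U_0$ and the $|U_G|$. As $t\to0$, the cubic term is $-\frac p6t^2\langle U^3\rangle+o(t^2)$, and the remainder is $O(t^3)$. Hence $U$ and $\tilde U$ cannot have the same bands. ∎

## VI. Analytic structure of the bands

We now pass to complex momenta, following Thomas [18]. The family $H(\kappa)$ is holomorphic on $\mathbb C^2$ and has compact resolvent [19]. Its eigenvalues form an analytic surface
$$Z(U)=\{(\kappa,E)\in\mathbb C^3:\ E\text{ is an eigenvalue of }H(\kappa)\}.$$
Locally, $Z(U)$ is the zero set of a characteristic polynomial in $E$. This assigns a multiplicity to each irreducible component.

For large $\lambda$, the function $\operatorname{Tr}(H(\kappa)+\lambda)^{-2}$ is holomorphic in $\kappa$, and its poles in $\lambda$ determine the eigenvalues. Identities between spectra therefore extend from real to complex $\kappa$. In particular, $Z(U)$ is periodic under $\Lambda/p$. For a trigonometric polynomial $U$, it can be computed from Eq. (1).

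A *branch* $Y$ is the union of the translates of one irreducible component. We denote by $Y(\kappa)$ its eigenvalues at $\kappa$, counted with multiplicity. A branch is *real* if $Y(\kappa)$ is nonempty for some real $\kappa$.

> **Theorem 3.** For generic $U$ there is exactly one real branch, and it has multiplicity one.

The proof has two parts. We first connect all the clusters in a long window of high Landau levels, using a very small perturbation. We then show that a real branch cannot avoid infinitely many such windows. Both parts use the following form of finite propagation speed.

> **Lemma 3.** Let $U\ge0$, let $Y$ be a branch, and let $0\ne K\in p\Lambda^*$. If $g$ is an even Schwartz function whose Fourier transform is supported in $(-|K|,|K|)$, then
> $$\int e^{-iK\cdot\kappa}\sum_{E\in Y(\kappa)}g(\sqrt{2E})\,d^2\kappa=0, \tag{9}$$
> where the integral is over a cell of $\Lambda/p$.

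*Proof.* Put $y=\operatorname{Im}k$ and $\Pi=-i\nabla+A+\operatorname{Re}k$. A normalized eigenvector gives
$$2E=\xi-|y|^2+2i\zeta,\qquad \xi=\langle\Pi^2+2U\rangle\ge0,\qquad|\zeta|\le|y|\sqrt\xi .$$
These relations imply $|\operatorname{Im}\sqrt{2E}|\le|y|$.

For $\lambda=1+|y|^2/2$, the real part of $H+\lambda$ is at least $\frac12\Pi^2+1$. Hence $(H+\lambda)^{-1}$ has a Hilbert–Schmidt norm bounded independently of $\kappa$. Weyl's inequality gives $\sum|E+\lambda|^{-2}\le C$.

The function $g$ is entire, of some exponential type $\tau<|K|$. The sum in Eq. (9) is therefore an entire periodic function of $\kappa$, bounded by $C(1+|y|)^4e^{\tau|y|}$. Shifting the integration to $\operatorname{Im}\kappa=-sK/|K|$ and letting $s\to\infty$ proves the lemma. ∎

### A. Connecting a window of Landau levels

Fix $0\ne v\in p\Lambda^*$. By adding multiples of $v$, we can choose a sequence $K=K_\nu\in p\Lambda^*$ with $|K|\to\infty$ and $|v|^2/2\le K\cdot v\le3|v|^2/2$. Put $K'=K+v$. Passing to a subsequence, we may assume
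$$\tfrac12(|K'|^2-|K|^2)\to\delta>0.$$
Choose $K''$ in the class of $g_1$, within a bounded distance of the vector $K$ rotated by a right angle.

Fix a closed interval $J\subset[0.9,1.1]$ of positive length on which $\frac\delta2\cot\psi\notin\pi\mathbb Z$. Define $\psi_n$ by $|K|=2r_n\sin\psi_n$. *Window* $\nu$ is the set of $n$ with $\psi_n\in J$. The ratio of the largest to the smallest $r_n$ in the window tends to a constant greater than one.

Write $E_n^0=n+\frac12+U_0$. We say that $U$ has *property* $P_\nu$ if the following two conditions hold.

- For every $n$ in the window and every real $\kappa$, the interval $|E-E_n^0|\le\frac12$ contains exactly $p$ eigenvalues, all at distance less than $\frac14$ from $E_n^0$.
- All these eigenvalues belong to one branch, of multiplicity one.

> **Lemma 4.** Property $P_\nu$ is open. If $U^*$ is a trigonometric polynomial, then
> $$U^\nu=U^*+2\sum_{L=K,K',K''}e^{-|L|}\cos(L\cdot x)$$
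> has property $P_\nu$ for all large $\nu$.

*Proof.* We begin with openness, which is clear for the first condition. Choose a real $\kappa_0$ at which the eigenvalues in the window are simple. An irreducible analytic set stays connected when a proper analytic subset is removed. Hence these eigenvalues are joined, up to periods, by paths in $Z(U)$ along which the eigenvalue is simple. Such paths persist under small bounded perturbations. The number of eigenvalues of a branch in an isolated cluster does not depend on real $\kappa$. So the second condition is open too.

For the second assertion, add a constant so that $U^\nu\ge0$. All estimates below are uniform in the branch. Call $n$ *near* if $\psi_n\in[0.85,1.15]$. For such $n$, the radius $r$ is comparable to $|K|$, and $|K|,|K'|,|K''|\le1.9r$.

Take
$$\operatorname{Im}\kappa=-sK/|K|,\qquad 0\le s\le s_K=1+\tfrac34|K|^{-1}\log|K|.$$
At $s=s_K$, the modes $K$ and $K'$ in Eq. (1) have amplitude $|K|^{3/4}(1+o(1))$. The other added modes are exponentially small, and the modes of $U^*$ stay bounded. Thus Lemma 2 applies throughout this range of $s$, with $\gamma=O(r^{-1/4}\log r)$. This gives the first condition in $P_\nu$. It also shows that the number $j_n$ of eigenvalues of a branch $Y$ in a near cluster is independent of $\kappa$ in this range.

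The matrices $T_K$ and $T_{K'}$ are scalars. At $s=s_K$, *every* eigenvalue in the cluster therefore satisfies
$$E=E_n^0+\sum_{L=K,K'}e^{-|L|+iL\cdot\kappa}\,\tau_L\,d_n(L)+O(r^{-1/2}\log^2r), \tag{10}$$
and the sum on the right is $O(r^{-1/4})$.

We claim that for large $\nu$, the number $j_n$ is constant over the window, for every branch. Otherwise there are $\nu\to\infty$, branches $Y$ and indices $n$ in the window with $j_n\ne j_{n+1}$. Pass to a subsequence on which $\psi_n\to\psi\in J$, the phase $\Theta_n(K)-\pi/4$ tends to some $\theta$ modulo $2\pi$, and $j_{n+l}\to\jmath_l$ for each integer $l$. Then $\jmath_0\ne\jmath_1$.

Let $\varphi$ have a Fourier transform of Gevrey class $4/3$, compactly supported in $(-2\sin\psi,2\sin\psi)$. Such transforms are dense among test functions on that interval. The function $\varphi$ and its derivatives are $O(e^{-|t|^{2/3}})$ in horizontal strips. Put $\Phi(t)=\int_t^\infty\varphi$ and $\rho_n=\sqrt{2E_n^0}$, and define
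$$g(\rho)=\Phi\big(\rho_n(\rho-\rho_n)\big)+\Phi\big(\rho_n(-\rho-\rho_n)\big)-\Phi(-\infty).$$
For large $\nu$, this function satisfies the hypothesis of Lemma 3 for both $L=K$ and $L=K'$. The function $f(E)=g(\sqrt{2E})$ obeys $f'(E^0_{n+l})\to-\varphi(l)$. On the disc of the near cluster $n+l$, we have $|f'|+|f''|\le Ce^{-c|l|^{2/3}}$.

We evaluate Eq. (9) at frequency $L$. The eigenvalues above the near clusters contribute $O(e^{-cr^{4/3}})$. For those below, $f=\Phi(-\infty)+O(e^{-cr^{4/3}})$. Their number is independent of $\kappa$, so they too contribute $O(e^{-cr^{4/3}})$.

For each near cluster, shift the integration to $s=s_K$ and insert Eq. (10) in the Taylor expansion of $f$. On this contour, $|e^{-iL\cdot\kappa}|=O(e^{-|L|}r^{-3/4})$. Dividing by the area of the cell, we obtain
$$\tau_Le^{-|L|}\sum_lj_{n+l}\,f'(E^0_{n+l})\,d_{n+l}(L)=O\big(e^{-|L|}r^{-5/4}\log^2r\big)+O\big(e^{-cr^{4/3}}\big).$$
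Multiply by $re^{|L|}$ and use Eqs. (4) and (5). In the limit,
$$\sum_l\jmath_l\,\varphi(l)\cos(2\psi l+\theta')=0\qquad\text{for }\theta'=\theta\text{ and }\theta'=\theta+\tfrac\delta2\cot\psi .$$
The two phases differ modulo $\pi$. Hence $\sum_l\jmath_l\varphi(l)e^{\pm2i\psi l}=0$.

It follows that the Fourier transform of the bounded sequence $\jmath$ vanishes on $(2\psi-2\sin\psi,\,2\psi+2\sin\psi)$ and on its mirror image. For $\psi\in[0.9,1.1]$, we have $2\psi+2\sin\psi>\pi$ and $2\psi-2\sin\psi<0.42$. The transform is thus supported in $|\xi|\le0.42$ modulo $2\pi$.

Take a smooth cutoff supported in $|\xi|<\frac12$ and equal to one near this support. The $M$th finite difference of $\jmath$ is the convolution of $\jmath$ with the Fourier coefficients of $(e^{i\xi}-1)^M$ times the cutoff. These coefficients have $\ell^1$ norm $O(M^22^{-M})$. The difference is integer valued, so it vanishes for large $M$. Therefore $\jmath$ is a bounded polynomial sequence, and hence constant. This contradiction proves the claim.

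It remains to connect the $p$ eigenvalues of one cluster. By Eqs. (4) and (5), the window contains an $n$ with $|d_n(K'')|\ge c/r$. Make the same complex shift with $K''$ in place of $K$. By Lemma 2, the eigenvalues of this cluster lie within $o(r^{-1/4})$ of those of
$$E_n^0+e^{-|K''|+iK''\cdot\kappa}\,d_n(K'')\,T_{K''}.$$
The latter form a regular $p$-gon with radius of order $r^{-1/4}$, so the eigenvalues are simple. Moving $\kappa$ along the period $a_1/p$ rotates the polygon by $2\pi/p$ and permutes them cyclically. They therefore belong to one branch of multiplicity one. This branch has $j_n=p$ at one index, and hence throughout the window. ∎

Since $U^\nu\to U^*$ in $C^\infty$, the union of the open sets defined by $P_\nu$ over $\nu\ge\nu_0$ is dense for every $\nu_0$. A generic potential thus has property $P_\nu$ for infinitely many $\nu$.

### B. Reaching the low bands

We must exclude flat bands, that is, energies which are eigenvalues for all real $\kappa$. Their generic absence is due to Klopp and Raikov [20]. We include a short proof in our topology.

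The potentials with a flat band in $[-M,M]$ form a closed set. Suppose that it has an interior point. We may take this point to be a trigonometric polynomial $U$ whose only longest modes are $\pm G$, with $|G|$ so large that $d_n(G)\ne0$ for all $n\le M+2\|U\|_\infty$.

At each real $\kappa$, the eigenvalues for the potential $\varepsilon U$ are countably many analytic functions of $\varepsilon\in\mathbb R$ [19]. One of the functions at $\kappa=0$, say $\lambda(\varepsilon)$, is a flat band in $[-M,M]$ for uncountably many $\varepsilon$ near one. By analyticity, it is an eigenvalue for all real $\kappa$ and all $\varepsilon$.

Then $\lambda(0)=n+\frac12$ for some $n\le M+2\|U\|_\infty$. First-order perturbation theory makes $\lambda'(0)$ an eigenvalue of $\sum_{G'} U_{G'}d_n(G')e^{iG'\cdot\kappa}T_{G'}$ for all real $\kappa$, and hence for all complex $\kappa$. But at $\kappa=-isG$ with $s\to\infty$, the invertible term $G'=G$ dominates and all eigenvalues diverge. This is a contradiction, so flat bands are generically absent.

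We also use Beurling's gap theorem (Ref. [21], Chapter VII). It states that a finite complex measure on $\mathbb R$ is zero if its Fourier transform vanishes on an interval and its support misses disjoint intervals $(\alpha_i,\beta_i)\subset(0,\infty)$, going to infinity, with $\sum(\beta_i/\alpha_i-1)^2=\infty$.

*Proof of Theorem 3.* Let $U$ have no flat band, and have property $P_\nu$ for infinitely many $\nu$. Add a constant so that $U\ge0$. Suppose that a real branch $Y$ differs from the branch of the window for infinitely many of these $\nu$. For real $\kappa$, it then has no eigenvalue in the energy ranges of those windows.

For $0\ne K\in p\Lambda^*$, the left side of Eq. (9) defines an even measure $\mu_K$ in the variable $\rho=\pm\sqrt{2E}$. It has polynomial growth. Its support misses infinitely many disjoint intervals whose endpoint ratios exceed a fixed number greater than one.

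Multiply $\mu_K$ by a positive Schwartz function whose Fourier transform has sufficiently small support. The product is a finite measure, and by Lemma 3 its Fourier transform vanishes near zero. Beurling's theorem gives $\mu_K=0$.

Since this holds for all $K\ne0$, the set $Y(\kappa)$ is independent of real $\kappa$. It consists of flat bands, which is a contradiction. Every real branch is therefore the branch of all but finitely many of these windows. Any two real branches coincide, and the multiplicity is one. ∎

## VII. Hall conductivity from a single gap minimum

Let $\mathcal G$ be the set of potentials that satisfy the conclusion of Theorem 3 and have $U_G\ne0$ for all $G\ne0$. For $p=2$, we also require that $\tilde U$ satisfy the conclusion of Theorem 3 and that $\langle U^3\rangle\ne\langle\tilde U^3\rangle$. Membership in $\mathcal G$ is generic: the map $U\mapsto\tilde U$ is a homeomorphism, and $\langle U^3\rangle-\langle\tilde U^3\rangle$ is a nonzero cubic form.

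> **Theorem 4.** Let $U\in\mathcal G$, and let $U'$ be an arbitrary potential with the same lattice and flux. Suppose that one band of $U$ and one band of $U'$ take equal values at infinitely many momenta $k$ on a bounded line segment not parallel to any reciprocal lattice vector. Then
> $$U'(x)=U(x+b)\qquad\text{for some }b\in\Lambda/p.$$
> In particular, the two systems have the same gaps, and the same Hall conductivity in each gap.

*Proof.* Choose indices $I$ and $I'$ at the tops of high clusters, above the two given bands. The product
$$R(\kappa)=\prod_{i\le I}\ \prod_{l\le I'}\big(E_i(\kappa;U)-E_l(\kappa;U')\big)$$
is periodic. It is real analytic, since it is symmetric in each of two isolated groups of eigenvalues. It vanishes on the line containing the segment. That line is dense modulo $\Lambda/p$, so $R\equiv0$.

Hence some band of $U$ equals some band of $U'$ on an open set of real momenta. Let $Y$ be the real branch of $U$. It has multiplicity one, so we may shrink the open set until the band of $U$ is simple and analytic there. By analytic continuation, $Z(U')$ contains an open piece of $Y$. Being analytic and periodic, it contains all of $Y$. Every eigenvalue of $U$ at real $\kappa$ is thus an eigenvalue of $U'$.

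By Eq. (6), the difference $m=U_0-U_0'$ is an integer, and for large $n$ cluster $n$ of $U$ lies in cluster $n+m$ of $U'$. The former has $p$ distinct elements for a dense set of $\kappa$, so the two clusters coincide. By Theorem 2(a), $U'+m$ is a translate by $\Lambda/p$ of $U$, or of $\tilde U$ when $p=2$.

In either case $U'$ also has a single real branch of multiplicity one, and this branch must be $Y$. Therefore $U$ and $U'$ have the same bands, and Theorem 2(b) completes the proof. ∎

A nondegenerate band is analytic. Consequently, if nondegenerate bands of $U\in\mathcal G$ and $U'$ have the same Taylor series at one momentum, Theorem 4 applies. The momentum may be a gap minimum, and the conclusion covers all gaps, including those far from the chosen band.

We also obtain a converse to the $q$-fold degeneracy. Suppose that $U\in\mathcal G$ and that $E_i(\kappa+c)=E_l(\kappa)$ on an open set, for some $i$, $l$ and $c$. The left side is a band of $U(x+c)$. Theorem 4 gives $U(x+c)=U(x+b)$ with $b\in\Lambda/p$. No Fourier coefficient with $G\neq0$ vanishes, so $c\in\Lambda/p$. Thus no piece of the dispersion is repeated by any translation other than those found in Ref. [3].

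## VIII. Conclusions and Discussion

We examined how much of the Hall conductivity of Bloch electrons is contained in the dispersion near a gap minimum. The Dirac fermion argument gives only its change at a gap closing. We proved that for a generic potential, the full Taylor series of one band at one gap minimum fixes its value in every gap. This holds at every nonzero rational flux and on every lattice. When the Landau levels split, any fixed finite order can miss the value by an arbitrary multiple of $qe^2/h$.

There is no conflict with the counterexample of Ref. [3], because the value is not obtained as a sum over Dirac fermions. The information travels through complex momenta from the given band to the high Landau levels, whose oscillations reveal the potential. The argument relies on the Hamiltonian being a Schrödinger operator with a scalar potential and a known uniform field.

Some hypothesis on the potential is needed for a single band to determine it. For example, the constant potentials $0$ and $1$ share all bands but one Landau level, and have different Hall conductivities at the same Fermi energy. We have not described the set $\mathcal G$ explicitly, and we do not claim that it contains a given trigonometric polynomial or a potential exactly at a gap closing. For the full dispersion, the hypotheses of Theorem 2(b) are explicit. Whether the full dispersion determines the Hall conductivities for every smooth potential when $p\ge2$ remains open.
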